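# A short proof of the hitting time and power of choice theorems for random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random points arrive one at a time in the torus $\mathbb T^d$, $d\ge2$, and are joined whenever they lie within distance $r$. Ignasiak and Lichev proved that, as $r\to0$, this graph becomes $k$-connected or Hamiltonian as soon as its minimum degree allows, and stays so forever. They also proved an analogue in which one point of each arriving pair is chosen offline, and located the threshold for online choices. We give short, self-contained proofs of all three theorems. The two hitting time results follow from a single argument, which works for any fixed number of choices.

## 1. Introduction

The random geometric graph goes back to Gilbert [7]. Its classical dynamic version keeps the points fixed and lets the radius grow. For that process, Penrose [13, 14] showed that $k$-connectivity typically appears together with minimum degree $k$. Díaz, Mitsche and Pérez [5] found the threshold for Hamiltonicity. The corresponding hitting time theorem is due to Balogh, Bollobás, Krivelevich, Müller and Walters [3] and to Müller, Pérez-Giménez and Wormald [11]. For recent work on connectivity on spheres of growing dimension, see Hu [8].

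Ignasiak and Lichev [9] fixed the radius and added the points one by one. Connectivity is then no longer monotone, since a new point may be isolated. Their process also admits the *power of choice*, familiar from load balancing [2] and from Achlioptas processes [10], and introduced for geometric graphs by Müller and Spöhel [12].

The proofs in [9] rely on Penrose's theorems about separated sets and on the structural analysis of [3]. The offline theorem further requires two tessellations at different scales, isoperimetric estimates and a selection algorithm with seven cases. Our proofs use none of these. Apart from elementary inequalities, we quote only Euler's theorem on closed trails and the Lovász local lemma.

### 1.1. Notation

**General and geometric notation.** The integers $d\ge2$ and $b,k\ge1$ are fixed. All asymptotics are as $r\to0$, and *whp* means with probability tending to $1$. We write $B(x,r)$ for a closed ball and $\theta_d$ for the volume of the unit ball, and we put
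$$v=\theta_dr^d,\qquad \ell=\log(1/v).$$
Distinct points are *neighbours* if their distance is at most $r$. The resulting graph on a finite set $W\subseteq\mathbb T^d$ is $G(W)$.

**Model-specific notation.** Let $X_1,X_2,\dots$ be independent uniform points of $\mathbb T^d$, and set $V_m=\{X_1,\dots,X_m\}$ and $G_m=G(V_m)$. The $i$-th *batch* is $V_{bi}\setminus V_{b(i-1)}$. Distinct points of one batch are *partners*. A *choice set* $CS$ contains exactly one point of every batch, and $\mathbf X_t(CS)=CS\cap V_{bt}$.

In the online process, $b=2$. A *simultaneous choice function* is a measurable rule that selects a point of the current pair from the list of previously selected points and both current points. A *consecutive choice function* sees the list and only the first current point. Such rules may depend on $r$. The set selected by $f$ in the first $t$ rounds is $\mathbf X_t(f)$.

### 1.2. Main results

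Let $\tau_{b,k}$ be the least $t\ge1$ such that each of the first $t$ batches contains a vertex of degree at least $k$ in $G_{bt}$.

**Theorem 1.1.** *Fix $d\ge2$ and $b,k\ge1$. Whp some choice set $CS$ makes $G(\mathbf X_t(CS))$ $k$-connected for all $t\ge\tau_{b,k}$. If $k=2$, all these graphs can also be made Hamiltonian.*

For $b=1$ we have $G(\mathbf X_t(CS))=G_t$, so this is [9, Theorem 1.1]. The case $b=2$ is [9, Theorem 1.2]. The case $b\ge3$ is raised as an open direction in [9, Section 6]. The next result is the online theorem of [9].

**Theorem 1.2.** *Fix $d\ge2$. For every $\varepsilon>0$ and every simultaneous choice function $f$, whp $G(\mathbf X_t(f))$ is disconnected for all $t\ge2$ with*
$$2t\le\mathbb E[\tau_{1,1}]-(\theta_d^{-1}+\varepsilon)r^{-d}\log\log(1/r).$$
*On the other hand, there are $C=C(d)$ and a consecutive choice function $g$ such that:*

1. *for each fixed $k$, whp $G(\mathbf X_t(g))$ is $k$-connected whenever $2t\ge\mathbb E[\tau_{1,k}]+kCr^{-d}\log\log(1/r)$;*
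2. *whp $G(\mathbf X_t(g))$ is Hamiltonian whenever $2t\ge\mathbb E[\tau_{1,2}]+2Cr^{-d}\log\log(1/r)$.*

**Remark 1.3.** In the lower bound, $f$ must be fixed before the points are sampled, as it is in the proof in [9]. Otherwise it could imitate any choice set.

Also, [9] allows $d=1$, but the results fail there. Take $N=2\lceil0.6\ell/v\rceil$ points on the circle. By a first moment bound, whp all degrees are at least $k$, so $\tau_{1,k}\le N$ and $2\tau_{2,k}\le N$. An arc of length $1.2r$ is empty with probability $v^{0.72+o(1)}$, and these events are negatively correlated for disjoint arcs. By Chebyshev's inequality, whp each quarter of the circle contains such an empty arc. Whp each quarter also contains both points of some pair. Then $G_N$ is disconnected, and so is the graph obtained from any choice of one point per pair.

**Outline of the proofs.** A vertex with $k$ neighbours can be added to a $k$-connected graph without losing that property. Hamiltonicity of geometric graphs behaves in the same way once $k$ is replaced by $5^d+1$. We therefore start from a dense connected region and repeatedly add points with at least $M$ neighbours among those already taken, where $M$ is a large constant.

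One estimate (Lemma 2.5) controls the points left out. It shows that a point with fewer than $k$ neighbours in the grown set almost always has degree less than $k$. Since $M$ is large, the local lemma lets us discard all but one point per batch while preserving the growth order. Very few batches miss the grown set altogether, and their neighbours can be reserved in advance.

Several ingredients have earlier sources.

- The dense region (the *sea*), the tour along a spanning tree and the half-balls at extreme points follow [3]; see also [5].
- The exchange in Lemma 2.2 is that of Chvátal and Erdős [4].
- The rarity of small clusters compared with single vertices is a known phenomenon [13, 14, 15]. The farthest-point computation that we use for it is standard; see for example [6].
- The overlapping time intervals in Lemma 2.6, the online strategy and the idea of the online lower bound are adapted from [9].

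**Plan of the paper.** Section 2 collects the tools. Sections 3 and 4 prove Theorems 1.1 and 1.2, and Section 5 contains closing comments.

## 2. Preliminaries

### 2.1. Probabilistic tools

Markov's inequality for $2^{-\mathrm{Bin}(m,q)}$ gives
$$\mathbb P(\mathrm{Bin}(m,q)<a)\le2^a\mathrm e^{-mq/2}.\tag{1}$$
For fixed integers $a\ge1$, $j\ge0$ and for $mq\ge1$, summing the $a$ terms gives
$$\mathbb P(\mathrm{Bin}(m-j,q)<a)=O\big((mq)^{a-1}\mathrm e^{-mq}\big).\tag{2}$$
Write $p_a(m)=\mathbb P(\mathrm{Po}(mv)<a)$. For fixed $a$ and $mv\ge1$,
$$p_a(m)=\Theta\big((mv)^{a-1}\mathrm e^{-mv}\big),\qquad\sum_{i\ge m}p_a(i)=O(p_a(m)/v).\tag{3}$$

**Lemma 2.1** (Lovász local lemma; see [1, Chapter 5]). *Suppose that each of finitely many events has probability at most $q$ and is mutually independent of all but at most $\Delta$ of the others. If $\mathrm eq(\Delta+1)\le1$, then with positive probability none of them occurs.*

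### 2.2. Geometric preliminaries

**Lemma 2.2.** *If $G(W)$ is Hamiltonian and $x\notin W$ has more than $5^d$ neighbours in $W$, then $G(W\cup\{x\})$ is Hamiltonian.*

*Proof.* Orient a Hamilton cycle and let $u^+$ be the successor of $u$. For neighbours $u$ of $x$, the balls $B(u^+,r/2)$ lie in $B(x,5r/2)$. By volume two of them meet, so $x$ has distinct neighbours $u,w$ with $u^+$ adjacent to $w^+$. Replace the edges $uu^+,ww^+$ by $ux,xw,u^+w^+$. ∎

Tile $\mathbb T^d$ by $\lfloor1/r\rfloor^d$ congruent half-open cubes, called *blocks*. Their side lies in $[r,2r]$. Split each block into $(4d)^d$ congruent *cells*. Cells have diameter less than $r/2$ and volume $\Theta(v)$. Two cells are *adjacent* if they share a facet. Points in equal or adjacent cells are neighbours.

Given an integer $D\ge3$, a *sea* is a union of cells such that:

- its cells form a connected set under adjacency;
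- in any graph $G(W)$, every path with no vertex in the sea has diameter at most $Dr$ as a subset of $\mathbb T^d$.

Applying the second property to the centres of a row of cells shows that every cell is at most $J=4dD+1$ steps from the sea.

Fix a sea. A finite set $K$ is *$h$-anchored* if it has at least $h$ points in every sea cell and can be ordered so that each of its points outside the sea has at least $h$ earlier neighbours. We may always list the points in the sea first.

Suppose that a finite set $W$ has at least $M$ points in every sea cell. Its *$M$-closure* is obtained by starting with the points of $W$ in the sea and adding, as long as possible, a point of $W$ with at least $M$ neighbours among those already taken. The closure is $M$-anchored, and every other point of $W$ has fewer than $M$ neighbours in it.

**Proposition 2.3.** *Let $K$ be $h$-anchored. Let $Y$ be a finite set, disjoint from $K$ and from the sea, each of whose points has at least $k$ neighbours in $K$.*

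*(a) If $h\ge k$, then $G(K\cup Y)$ is $k$-connected.*

*(b) If $k=2$, $h>5^d$, and no two points of $Y$ are at a distance in $(r,3Dr]$, then $G(K\cup Y)$ is Hamiltonian.*

*Proof.* (a) Delete fewer than $k$ vertices. Every sea cell keeps a point, so the surviving points in the sea induce a connected graph. Every other surviving point of $K$ keeps an earlier neighbour, and every surviving point of $Y$ keeps a neighbour in $K$.

(b) The set $Y$ splits into cliques at mutual distances greater than $3Dr$. Arrange each clique $S$ as a path, and prolong its two ends by two distinct points of $K$. While the later of the two ends, in the order of $K$, is outside the sea, prolong the path from that end to an earlier neighbour different from the other end. Both ends always precede all interior vertices belonging to $K$, so no vertex is repeated.

We obtain a path $P_S$ with both ends in the sea and interior outside it. It lies within distance $(D+1)r$ of $S$. Hence different paths $P_S$ are more than $r$ apart.

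Take a rooted spanning tree on the sea cells. For each $S$, add an edge $e_S$, possibly a loop, between the cells containing the ends of $P_S$. Working from the leaves towards the root, double the edge from a cell to its parent whenever that cell has odd degree. All degrees are now even, including that of the root by parity, and are at most $4d+2\le h$. Thus the multigraph has an Euler tour.

In each sea cell, assign distinct points of $K$ to the edge-ends at that cell, with $e_S$ receiving the ends of $P_S$. Follow the tour, replacing $e_S$ by $P_S$. Replace each tree edge, and each passage through a cell, by the edge between the two assigned points. This gives a cycle in $G(K\cup Y)$ that contains $Y$ and has an edge inside every sea cell. Reroute that edge through the unused points of $K$ in the cell. Finally, insert the remaining points of $K$ in order, using Lemma 2.2. ∎

### 2.3. Preliminaries on random geometric graphs

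**Lemma 2.4.** *For every $\gamma>0$ there is $D=D(d,\gamma)$ with the following property. If $M$ is fixed and $nv\ge\gamma\ell$, then whp there is a sea, determined by the set $V_n$, with at least $M$ points of $V_n$ in each of its cells.*

*Proof.* Call a cell *sparse* if it contains fewer than $M$ points of $V_n$. By (1), for a large constant $U=U(d,\gamma)$, any $U$ given cells are all sparse with probability $o(v)$. For a block $z$, let $Q(z)=z+\{-U,\dots,U\}^d$ be the box of blocks centred at $z$. A union bound over $O(1/v)$ choices shows that whp every $Q(z)$ contains fewer than $U$ sparse cells. Assume this.

A *wall* of $Q(z)$ in direction $i$ is a slice of $Q(z)$, obtained by fixing the $i$-th block coordinate, that contains no sparse cell. In each direction there is a wall on either side of $z$. We claim that the union of all walls of all boxes is a sea.

Each wall is connected, and walls of one box in different directions intersect. As $d\ge2$, the walls of one box have a connected union. If $z'$ is next to $z$ in direction $i$, pick a direction $j\ne i$. The two boxes together contain fewer than $2U$ sparse cells, so one of the $2U+1$ values of the $j$-th coordinate gives a wall in both. These two walls overlap. Hence the union of all walls is connected.

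An edge changes each block coordinate by at most $1$. So a path starting in $z$ cannot leave $Q(z)$ without having a vertex in a wall. We may take $D=\lceil2(2U+1)\sqrt d\rceil$. ∎

Given $M,D$ and $n\le N$, an *island* is a non-empty set $S\subseteq V_N$ of diameter at most $5Dr$ in which every point has fewer than $M$ neighbours in $V_n\setminus S$.

**Lemma 2.5.** *Fix $M\ge\kappa\ge1$ and $D$. Suppose that $L:=nv=\Theta(\ell)$ and $n\le N=O(n)$. There is a constant $c>0$ such that the following hold, with $\xi=\mathrm e^{-(1+c)L}$, uniformly in $j\le N$ and $n\le m\le N$.*

*(a) With probability $1-O(\xi)$, the point $X_j$ lies in no island of diameter greater than $r$.*

*(b) The probability that $X_j$ lies in an island $S$ with $|S|\ge2$ and has fewer than $\kappa$ neighbours in $V_m\setminus S$ is $O(p_\kappa(m)/L+\xi)$.*

*(c) Without the condition $|S|\ge2$, this probability is $O(p_\kappa(m)+\xi)$.*

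*Proof.* Let $x=X_j$, and let $\delta\in(0,1/2)$ be a small constant chosen below. We work in Euclidean coordinates near $x$.

**Case 1: $\operatorname{diam}S\ge\delta r$.** Some coordinate, say the first, varies by at least $\delta r/\sqrt d$ on $S$. Let $a,a',a''\in S$ have the smallest first coordinate, the largest first coordinate and the largest second coordinate, respectively. Consider three open regions:

- the half of $B(a,r)$ to the left of $a$;
- the half of $B(a',r)$ to the right of $a'$;
- a cube of side $\delta r/(2\sqrt d)$ with a corner at $a''$, lying above $a''$ in the second coordinate and between $a$ and $a'$ in the first.

These regions are disjoint, miss $S$, and lie within distance $r$ of $a,a',a''$, respectively. So together they contain fewer than $3M$ points of $V_n$. Their total volume is $(1+2c)v$ for some $c=c(\delta,d)>0$.

The expected number of triples $(a,a',a'')$ in $V_N$ within distance $5Dr$ of $x$, allowing coincidences, is $O(L^3)$. Condition on such a triple and on $x$, and apply (2) to the other points. This case has probability $O(L^{3M+2}\mathrm e^{-(1+2c)L})=O(\xi)$, which proves (a).

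**Case 2: $0<\operatorname{diam}S<\delta r$.** Let $y$ be the point of $S$ farthest from $x$, at distance $\rho r$. The annulus $B(x,r)\setminus B(x,\rho r)$ and the crescent $B(y,r)\setminus B(x,r)$ are disjoint and miss $S$. On the event in (b), the annulus contains fewer than $\kappa$ points of $V_m$, and the crescent contains fewer than $M$ points of $V_n$.

The annulus has volume $(1-\rho^d)v$. Each line parallel to $y-x$ and within distance $r/2$ of $x$ meets the crescent in a segment of length $\rho r$. So the crescent has volume at least $4\alpha\rho v$ for some $\alpha=\alpha(d)>0$.

Given $x$ and $y$, first reveal which other points of $V_m$ fall in the annulus, and apply (2). Then apply (1) to the remaining points of $V_n$, which are uniform outside the annulus. The two conditions hold together with probability
$$O\big(p_\kappa(m)\,\mathrm e^{\rho^dmv}\,\mathrm e^{-2\alpha\rho L}\big)=O\big(p_\kappa(m)\,\mathrm e^{-\alpha\rho L}\big).$$
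Here we used $d\ge2$ and chose $\delta$ so small that $\delta N\le\alpha n$. Summing over the index of $y$ and integrating over $\rho$ gives
$$O\Big(Nv\,p_\kappa(m)\int_0^\infty\rho^{d-1}\mathrm e^{-\alpha\rho L}\,\mathrm d\rho\Big)=O\big(p_\kappa(m)L^{1-d}\big).$$
With Case 1, this proves (b).

For (c), it remains to consider $S=\{x\}$. Then $x$ has fewer than $\kappa$ neighbours in $V_m$, which has probability $O(p_\kappa(m))$ by (2). ∎

Our last preliminary result keeps the hitting time from occurring early.

**Lemma 2.6.** *If $t=(1+o(1))\ell/(b^2v)$, then*
$$\mathbb P(\tau_{b,k}\le t)=O\Big(\frac1{t\,p_k(bt)^b}+\frac1\ell\Big).$$

*Proof.* Let $s\le u$ with $uv=\Theta(\ell)$, and put $p=p_k(bu)$. Let $Z$ count those of the first $s$ batches whose points are pairwise more than $2r$ apart and all have degree less than $k$ in $G_{bu}$. If $Z>0$, then $\tau_{b,k}\notin[s,u]$.

Condition on $j\le2b$ of the points being at given positions, pairwise more than $2r$ apart. By the multinomial formula, they all have degree less than $k$ with probability $(1+O(v\ell))p^j$. In particular, $\mathbb E[Z]=(1+O(v\ell))sp^b$.

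A cell contains at most $k$ vertices of degree less than $k$. So each counted batch comes within distance $2r$ of only $O(1)$ counted batches. It follows that
$$\mathbb E[Z^2]\le O(\mathbb E[Z])+(1+O(v\ell))\mathbb E[Z]^2,$$
and Chebyshev's inequality gives $\mathbb P(Z=0)=O(1/(sp^b)+v\ell)$.

Put $s_1=\lceil1/(v\ell)\rceil$ and $s_2=\lceil t/2\rceil$. Apply this bound with $(s,u)=(s_2,t)$, and with $(s,u)=(s_1,s_2)$, where $sp^b=v^{-1/2+o(1)}$. Finally, with probability $1-O(1/\ell)$ the points of the first batch are isolated in $G_{bs_1}$, and then $\tau_{b,k}>s_1$. ∎

## 3. Hitting times and probabilistic monotonicity in the offline $b$-choice process

### 3.1. Preparation

Let $h=\max\{k,5^d+1\}$, and let $M>h$ be a large constant depending only on $b,d,h$. Write $\tau=\tau_{b,k}$ and set
$$t_0=\Big\lfloor\frac{\ell+(bk-b+1)\log\ell-\log\log\ell}{b^2v}\Big\rfloor,\qquad n=bt_0,\qquad L=nv,\qquad p=p_k(n),\qquad\omega=\log\ell.$$
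By (3), we have $np^b=\Theta(\omega)$, and each of $\mathrm e^{-L}$, $p$ and $p_M(n)$ is $n^{-1/b+o(1)}$. Lemma 2.6 shows that whp $\tau>t_0$.

Take the sea given by Lemma 2.4 for $V_n$, with $\gamma=1/(2b)$. Let $N=bT=(1+C_1J)n$, where $C_1$ is a large constant integer. Split the indices in $(n,N]$ into $J$ consecutive *periods* of length $C_1n$. By (1) and Chernoff's bound, whp:

$$\text{every cell receives at least $M$ points in every period, and at most $\ell^2$ points of $V_N$ in total.}\tag{4}$$

In particular, whp $t_0<\tau\le T$.

Let $K_0$ be the $M$-closure of $V_n$. Call a point of $V_N$ *strong* if it has at least $M$ neighbours in $K_0$, and *weak* otherwise. All points in the sea are strong, and the strong points of $V_n$ are exactly those of $K_0$.

Consider the subgraph of $G_N$ induced by the weak points. Each component avoids the sea, so it has diameter at most $Dr$. All neighbours of a component are strong. Hence every component is an island, and so is the union of two components within distance $3Dr$ of each other.

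Lemma 2.5 now gives the following bounds for each point of $V_N$ and each $m\in[n,N]$. If the sea does not exist, we declare that no point has any of these properties.

| Property | Meaning | Probability | Part of Lemma 2.5 |
|---|---|---|---|
| weak | as above | $O(p_M(n))$ | (c), $\kappa=M$ |
| wide | weak, with a weak point at a distance in $(r,3Dr]$ | $O(\xi)$ | (a) |
| $m$-poor | fewer than $k$ strong neighbours in $V_m$ | $O(p_k(m)+\xi)$ | (c), $\kappa=k$ |
| tangled | $n$-poor, with a weak neighbour | $O(p/L)$ | (b), $\kappa=k$ |

For the last two rows, note that an $m$-poor point is weak, and take $S$ to be its component.

### 3.2. Favourable properties of the batches

Call one of the first $T$ batches *hard* if all its points are weak. Let $R$ be the set of strong points with a neighbour in a hard batch.

**Lemma 3.1.** *Whp the following hold.*

*(a) There are at most $n^{1/5}$ hard batches, and none contains a wide point.*

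*(b) If the $i$-th batch is hard, it contains a point $x_i$ with at least $k$ strong neighbours in $V_{b\max\{i,\tau\}}$.*

*(c) No two points of $R$ are partners, and no ball of radius $r$ contains partners of two different points of $R$.*

*Proof.* Reveal the sets $V_n$ and $V_N\setminus V_n$, but not the indices of their points. This determines which points are weak, wide, $n$-poor or tangled. By Markov's inequality, whp their numbers are respectively
$$O(\omega np_M(n)),\qquad O(\omega n\xi),\qquad O(\omega np),\qquad O(\omega np/L).$$
The indices remain uniformly random within each of the two sets. So, for given $A_1,\dots,A_b\subseteq V_N$, the expected number of batches whose points can be matched to $A_1,\dots,A_b$ is $O\big(n\prod_i(|A_i|/n)\big)$. The conditional expected number of

- hard batches is $O(n(\omega p_M(n))^b)=n^{o(1)}$;
- hard batches with a wide point is $O(n(\omega p_M(n))^{b-1}\omega\xi)=n^{-c/b+o(1)}$;
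- batches of $n$-poor points with a tangled point is $O(n(\omega p)^b/L)=O(\omega^{b+1}/L)=o(1)$.

Markov's inequality gives (a), and shows that whp there is no batch of the third kind.

We next prove (b) for $i\le t_0$. If the batch has a point that is not $n$-poor, take that point. Otherwise none of its points is tangled, so all their neighbours in $V_N$ are strong. Since $t_0<\tau\le T$, one of them has $k$ neighbours in $V_{b\tau}$ by the definition of $\tau$.

For later batches we argue without the conditioning above. For $t_0\le t<T$, let $u_t$ be the probability that $X_{bt+1}$ is $bt$-poor, given $X_1,\dots,X_{bt}$. When the sea exists, this is the volume of the set of locations having fewer than $k$ strong points of $V_{bt}$ within distance $r$. So $u_t$ is non-increasing in $t$. By the table and (3),
$$\mathbb E[u_{t_0}]=O(p),\qquad\sum_t\mathbb E[u_t]=O(p/v+n\xi)=O(np/L).$$
Batch $t+1$ consists of $bt$-poor points with conditional probability $u_t^b$. This happens for some $t$ with probability at most
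$$\mathbb P(u_{t_0}>\omega p)+(\omega p)^{b-1}\sum_t\mathbb E[u_t]=O(1/\omega+\omega^b/L)=o(1).$$
This completes the proof of (b).

For (c), return to the two unlabelled sets and also reveal the indices of the weak points. This determines $R$, and $|R|=O(n^{1/5}\ell^2)$ by (a) and (4). Only $o(n)$ points are weak. So, even after $O(1)$ further indices are revealed, a strong point whose index is still hidden falls in any given batch with probability $O(1/n)$.

Fix distinct $y,y'\in R$ and reveal the batch of $y$. It contains $y'$ with probability $O(1/n)$. By (4), only $O(\ell^2)$ points lie within distance $2r$ of this batch. Each is a partner of $y'$ with probability $O(1/n)$. Thus (c) fails with probability $O(|R|^2\ell^2/n)=o(1)$. ∎

### 3.3. Construction of the choice set

*Proof of Theorem 1.1.* Fix an outcome for which the sea exists, $t_0<\tau\le T$, and (4) and Lemma 3.1 hold.

**Stage 1: Extending the closure.** List $K_0$ in the order of its construction. Then consider $X_{n+1},X_{n+2},\dots$ in turn, and append a point if it has at least $M$ neighbours already on the list. Let $K$ be the resulting ordered set. It contains every strong point.

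By (4) and induction on $i$, it also contains all points of the $i$-th period that land in cells at most $i$ steps from the sea. Hence every cell contains at least $M$ points of $K\cap V_N$, and $X_j\in K$ for all $j>N$. In particular, every batch disjoint from $K$ is hard.

Define a finite family of $M$-element subsets of $K$, called *demands*. For each cell, its first $M$ points in $K$ form a demand. For each of these points that is outside the sea, some $M$ of its earlier neighbours in $K$ form another demand.

Each demand lies in a ball of radius $r$. Each point therefore belongs to $O(M)$ demands, with an implicit constant depending only on $d$. Moreover:

- **(D1)** each sea cell contains a demand consisting of points of $V_n$;
- **(D2)** for each $x\in K$ outside the sea, some demand consists of earlier neighbours of $x$.

Indeed, in (D2), if $x$ is not among the first $M$ points of its cell, the demand of that cell works.

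**Stage 2: Making the choices.** Choose all points of $R$. From each batch disjoint from $K$, choose the point $x_i$ of Lemma 3.1(b). These instructions are consistent by Lemma 3.1(c) and because $R\subseteq K$. From each remaining batch, independently, choose one of its points in $K$ uniformly at random.

By Lemma 3.1(c), at most $b-1$ points of a demand $A$ are partners of points of $R$. So at least $(M-b)/b$ batches independently contribute a point of $A$, each with probability at least $1/b$. By (1), fewer than $h$ points of $A$ are chosen with probability at most
$$2^h\exp\big(-(M-b)/(2b^2)\big).$$
This event depends only on the batches meeting $A$. It is thus mutually independent of all but $O(bM^2)$ of the corresponding events for other demands. For $M$ large in terms of $b,d,h$, Lemma 2.1 yields a choice set $CS$ containing at least $h$ points of every demand.

**Stage 3: Verification.** Let $t\ge\tau$. Since $t>t_0$, the set $K\cap V_{bt}$ is an initial segment of $K$ containing $K_0$. By (D1) and (D2), the set $K'=K\cap\mathbf X_t(CS)$ is $h$-anchored.

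The set $Y=\mathbf X_t(CS)\setminus K$ consists of points $x_i$ with $i\le t$. They are weak, so they lie outside the sea. By Lemma 3.1(b), each has at least $k$ neighbours in $R\cap V_{bt}\subseteq K'$. By Lemma 3.1(a), no two are at a distance in $(r,3Dr]$. Proposition 2.3 shows that $G(\mathbf X_t(CS))$ is $k$-connected, and Hamiltonian if $k=2$. ∎

## 4. Sharp threshold for the online 2-choice process

We first record that
$$\frac{\ell-O(1)}v\le\mathbb E[\tau_{1,1}]\le\frac{\ell+\log\ell+O(1)}v.\tag{5}$$
For the lower bound, Lemma 2.6 with $b=k=1$ gives $\mathbb P(\tau_{1,1}\le\lfloor\ell/v\rfloor)=O(1/\ell)$. For the upper bound, sum $\mathbb P(\tau_{1,1}>t)\le t(1-v)^{t-1}$ over $t\ge(\ell+\log\ell)/v$. The sum is $O(1/v)$. Note also that $\tau_{1,k}\ge\tau_{1,1}$ and $\log\ell=\log\log(1/r)+O(1)$.

*Proof of the first statement of Theorem 1.2.* Put
$$\eta=\varepsilon\theta_d/3,\qquad s=\lfloor\ell^{-\eta}/v\rfloor,\qquad t_1=\lfloor(\ell-2\eta\log\ell)/(2v)\rfloor.$$
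By (5), it suffices to consider $2\le t\le t_1$. Since $sv\to0$, whp $X_1$ and $X_2$ are isolated in $G_{2s}$. This settles $2\le t\le s$.

By Markov's inequality, whp at least $s/2$ of the first $s$ pairs have both points more than $2r$ from all other points of $V_{2s}$. Condition on $X_1,\dots,X_{2s}$. The balls of radius $r$ around the points selected from these pairs are disjoint. Each is missed by $X_{2s+1},\dots,X_{2t_1}$ with probability at least
$$(1-v)^{2t_1}=(1+o(1))v\ell^{2\eta}.$$
These events are pairwise negatively correlated, and their expected number is $\Omega(\ell^\eta)$. By Chebyshev's inequality, whp one of the balls is missed. Its centre is isolated in $G(\mathbf X_t(f))$ for all $s\le t\le t_1$. ∎

*Proof of the second statement of Theorem 1.2.* **The strategy.** In the first $s=\lceil C_0v^{-1}\log\ell\rceil$ rounds, select the first point. Call a cell *thin* if it receives fewer than $\log\ell$ of these $s$ points. By (1), for large $C_0=C_0(d)$, each cell is thin with probability at most $\ell^{-2}$.

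Take $D=D(d,1)$ from Lemma 2.4, and let $\Lambda$ be the set of locations within distance $(D+2)r$ of a thin cell. Its expected volume is $O(\ell^{-2})$. In every later round, select the first point if it lies in $\Lambda$, and the second otherwise. This defines $g$, independently of $k$.

Say that the first point of every pair is *inspected*, and that the second is inspected only when the first is rejected. Whether a point is inspected depends only on earlier points. So the inspected points $Y_1,Y_2,\dots$ are independent and uniform. **Every inspected point in $\Lambda$ is selected.**

**The selected points are anchored.** Let $M=k$ for part 1 and $M=5^d+1$ for part 2. Put $n=\lceil(\ell+(M+1)\log\ell)/v\rceil$, so that $np_M(n)=O(1/\ell)$. Apply Lemma 2.4 and Lemma 2.5(c) to the sequence $(Y_j)$, with $N=m=n$ and $\kappa=M$. Whp the set $\{Y_1,\dots,Y_n\}$ has a sea with at least $M$ points in each cell, and has no island. By (2) and (3), whp every $Y_j$ with $j>n$ also has at least $M$ neighbours among $Y_1,\dots,Y_{j-1}$. Assume these events.

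Let $W$ consist of the selected points among $Y_1,\dots,Y_n$. It has at least $M$ points in every cell that is not thin. It also has at least $M$ points in every thin sea cell, since such cells lie in $\Lambda$.

We claim that $W$ equals its $M$-closure. Otherwise, let $S$ be a component of the graph induced by the remaining points of $W$. Then $\operatorname{diam}S\le Dr$, and each point of $S$ has fewer than $M$ neighbours in $W\setminus S$. The open half-ball of radius $r$ to the right of a rightmost point of $S$ therefore contains fewer than $M$ points of $W$. It contains a whole cell, which must be thin. So every location within distance $r$ of $S$ lies in $\Lambda$, and all inspected neighbours of $S$ were selected. Then $S$ is an island of $\{Y_1,\dots,Y_n\}$, a contradiction.

Every later selected point $Y_j$ has at least $M$ earlier selected neighbours. This is clear if its cell is not thin, and otherwise follows from $B(Y_j,r)\subseteq\Lambda$. Hence $\mathbf X_t(g)$ is $M$-anchored once $n$ points have been inspected. From then on, Proposition 2.3 with $Y=\varnothing$ gives the required property.

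**Counting rounds.** Let $t_2=\lceil(n+s+1/v)/2\rceil$. The expected number of rounds in $(s,t_2]$ whose first point lies in $\Lambda$ is $O(t_2\ell^{-2})=o(1/v)$. So whp at least $2t_2-s-1/v\ge n$ points are inspected by round $t_2$. By (5),
$$2t_2\le\mathbb E[\tau_{1,1}]+(M+C_0+2)\,\theta_d^{-1}r^{-d}\log\log(1/r).$$
Both parts follow with $C=(5^d+C_0+3)/\theta_d$. ∎

## 5. Concluding remarks

The assumption $d\ge2$ enters in two places. It makes the walls in Lemma 2.4 meet, and it makes islands with several points rarer than single vertices of small degree in Lemma 2.5.

The number of choices has little effect on the argument. Larger $b$ produces larger sparse regions, but we only need their diameter to be $O(r)$ and never examine their shape. We have not considered the unit cube, where the boundary would require separate estimates.
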